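\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,bbm,enumitem}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Equilibrium states for skew products by a fixed point]
{Equilibrium States for Non-Uniformly Expanding Skew Products: A Fixed Point Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hemenway's theorem on the marginal and the conditional
measures of an equilibrium state for a non-uniformly expanding skew product. The
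normalized dual of each fiberwise transfer operator contracts the Kantorovich
distance in one step. A single application of Banach's fixed point theorem then
gives the fiber measures, their uniqueness, and their H\"older dependence on the
base point.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Consider a skew product
\[F(x,y)=(f(x),g_x(y))\]
on a product $X\times Y$ of compact connected Riemannian manifolds, and an
equilibrium state $\mu$ for a H\"older potential $\varphi$. The problem is to
describe the image of $\mu$ under the projection $\pi_X$ to the base $X$, and the
conditional measures of $\mu$ on the fibers $Y_x=\{x\}\times Y$.

Denker and Gordin \cite{DG99} solved this problem for uniformly expanding fibers.
Hemenway \cite{H23} extended their description to skew products in the
non-uniformly expanding class of Varandas and Viana \cite{VV10} and Castro and
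Varandas \cite{CV13}. In that class $\mu=h\nu$, where $h$ and $\nu$ are an
eigenfunction and an eigenmeasure of the Ruelle operator
\[\LL_\varphi\psi(z)=\sum_{\bar z\in F^{-1}z}e^{\varphi(\bar z)}\psi(\bar z).\]
The description uses the fiberwise operators $\LL_x\colon C(Y_x)\to C(Y_{fx})$
and their compositions,
\[\LL_x\psi(y)=\sum_{\bar y\in g_x^{-1}y}e^{\varphi(x,\bar y)}\psi(\bar y),
\qquad \LL_x^n=\LL_{f^{n-1}x}\circ\dots\circ\LL_x .\]
Write $\ip{\psi}{\sigma}=\int\psi\,d\sigma$. Given a probability measure $\sigma$
on $Y$, the candidate for a potential on the base is
\begin{equation}\label{eq:Phi}
\Phi(x)=\lim_{n\to\infty}\log
\frac{\ip{\LL_x^{n+1}\one}{\sigma}}{\ip{\LL_{fx}^{n}\one}{\sigma}}.
\end{equation}
For shift spaces this formula occurs in the work of Pollicott and Kempton
\cite{PK11} and Piraino \cite{P18}.

We give a new proof of the following result.

\begin{maintheorem}[Hemenway \cite{H23}]\label{thm:A}
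Suppose that $F$ is Lipschitz, that $f$ is uniformly expanding, and that $F$ and
$\varphi$ satisfy \ref{A1}, \ref{A2} and \eqref{P} of Section~\ref{sec:setting}.
Let $\mu=h\nu$ be the equilibrium state of $\varphi$.
\begin{enumerate}
\item The limit \eqref{eq:Phi} exists and does not depend on $\sigma$. The
function $\Phi$ is H\"older continuous, and $P(\Phi)=P(\varphi)$.
\item The only equilibrium state of $\Phi$ is $\hat\mu=\mu\circ\pi_X^{-1}$.
\item Exactly one family of probability measures $\nu_x$ on the fibers $Y_x$
satisfies $\LL_x^*\nu_{fx}=e^{\Phi(x)}\nu_x$ for all $x\in X$.
\item The measure $\nu_x$ depends continuously on $x$ in the weak$^*$ topology.
\item Let $\hat\nu$ and $\hat h$ be the eigenprobability and eigenfunction of
$\LL_\Phi$ for the eigenvalue $e^{P(\Phi)}$, with $\ip{\hat h}{\hat\nu}=1$. Then
each $\mu_x=\frac{h(x,\cdot)}{\hat h(x)}\nu_x$ is a probability measure on $Y_x$,
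and
\[\mu=\int_X\mu_x\,d\hat\mu(x).\]
\end{enumerate}
\end{maintheorem}

The proof in \cite{H23} has two main stages. The first constructs $\Phi$ and
$\nu_x$ using invariant cones, the Hilbert metric and Birkhoff's contraction
theorem. The second proves that $\Phi$ is H\"older by sorting inverse branches
into good and bad ones, estimating the weight of the bad ones, and interpolating
twice. Climenhaga and Hemenway \cite{CH25} have since given an abstract
nonstationary form of the cone argument, which includes H\"older dependence on
the sequence of operators. For random non-uniformly expanding maps, see
Stadlbauer, Suzuki and Varandas \cite{SSV21}.

Here both stages are replaced by one inequality,
Proposition~\ref{prop:contract}, about a single application of $\LL_x^*$ followed
by normalization. The normalization is nonlinear, but its effect disappears once
the test function is centered. No cones are needed, and we never follow an
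inverse branch for more than one step. The proof also gives an explicit rate in
\eqref{eq:Phi} and an explicit H\"older exponent for $\Phi$ and for
$x\mapsto\nu_x$. We quote two dynamical results, both also quoted in \cite{H23}.
They are Theorems~\ref{thm:CV} and~\ref{thm:RPF}, which supply the objects
$\mu,h,\nu$ and $\hat h,\hat\nu$ named in the statement.

Several ingredients come from earlier work. Kloeckner \cite{K19} showed that, for
one map whose inverse branches contract on average, the dual operator of the zero
potential contracts the Kantorovich distance. He also uses the bound on a centered
function by its H\"older seminorm, and reaches nonconstant potentials through
perturbation theory. This is the closest precedent for
Proposition~\ref{prop:contract} that we know. For uniformly expanding maps and
their random compositions, contraction in such distances is used in
\cite{KLS15,SVZ23}. Obtaining an eigenmeasure as a fixed point of the normalized
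dual operator is classical \cite{B75}, and our regularity argument is that of the
invariant section theorem \cite{HPS77}. The pairing of preimages by lifting
geodesics, the operator $I$, and the identity \eqref{eq:commute} are taken from
\cite{H23}, and are proved again below.

Section~\ref{sec:setting} gives the hypotheses and the pairing of preimages.
Section~\ref{sec:potential} proves (3), (4), and the existence and regularity of
$\Phi$. Section~\ref{sec:conditional} proves the equality of pressures, (2)
and~(5).

\section{Non-uniformly Expanding Skew Products}\label{sec:setting}

All distances are denoted by $\rho$, and on the product
$\rho((x,y),(x',y'))=\rho(x,x')+\rho(y,y')$. We identify each fiber with $Y$ and
write $\psi_x=\psi(x,\cdot)$ for a function $\psi$ on $X\times Y$. Fix
$\alpha\in(0,1]$ and put
\[|\psi|_\alpha=\sup_{z\ne z'}\frac{|\psi(z)-\psi(z')|}{\rho(z,z')^\alpha},
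\qquad D=\diam(Y)^\alpha .\]
The functions with $|\psi|_\alpha<\infty$ form the space $C^\alpha$, which is
uniformly dense in the continuous functions.

\subsection{Expansion in the Base and Along Fibers}

The map $F$ is a Lipschitz local homeomorphism. Hence $f$ is Lipschitz, say with
constant $\Gamma$. Uniform expansion of $f$ means that, for some $C,\delta>0$ and
$\gamma_f>1$, we have $\rho(f^nx,f^nx')\ge C\gamma_f^n\rho(x,x')$ if the two
orbits stay $\delta$-close up to time $n$. The maps $F$, $f$ and $g_x$ are finite
coverings, and all the $g_x$ have the same degree $d$.

We assume there is a continuous function $L(\cdot)$ on $X\times Y$ such that each
point $z$ has an open neighborhood $U_z$ on which $F$ is injective with
$L(z)$-Lipschitz inverse. We also assume the following, for some open set
$\mathcal A\subset X\times Y$ and constants $\gamma>1$ and $L\ge1$.
\begin{enumerate}[label=\upshape(A\arabic*)]
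\item\label{A1} On $\mathcal A$ we have $L(z)\le L$, and off $\mathcal A$ we have
$L(z)<\gamma^{-1}$.
\item\label{A2} The space $X\times Y$ has a finite cover $\mathcal U$ by open
domains of injectivity of $F$, and $q<d$ members of $\mathcal U$ cover
$\mathcal A$. No member of $\mathcal U$ meets two different $F$-lifts of the same
minimizing geodesic.
\end{enumerate}
These conditions imply that the inverse branches along fibers contract on average,
by the factor
\[\theta=\frac{(d-q)\gamma^{-\alpha}+qL^\alpha}{d}.\]

\begin{lemma}\label{lem:pair}
Given $x,x'\in X$ and $y,y'\in Y$, there are enumerations
$g_x^{-1}y=\{y_1,\dots,y_d\}$ and $g_{x'}^{-1}y'=\{y_1',\dots,y_d'\}$ with
\[\frac1d\sum_{k=1}^d\rho\big((x,y_k),(x',y_k')\big)^\alpha
\le\theta\,\rho(y,y')^\alpha+(L\Gamma)^\alpha\rho(x,x')^\alpha .\]
\end{lemma}

\begin{proof}
Suppose that $L(\cdot)\le\ell$ along an $F$-lift of a path $c$. Cut the lift into
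finitely many arcs, each inside a set $U_z$ with $z$ on the lift. Adding the
Lipschitz bounds shows that the endpoints of the lift are at distance at most
$\ell\cdot\operatorname{length}(c)$. Recall also that lifts of $c$ with different
initial points have different terminal points.

First lift a minimizing geodesic in $Y_{fx}$ from $(fx,y)$ to $(fx,y')$, starting
at each of the $d$ points $(x,y_k)$. The lifts stay in $Y_x$, because
$f^{-1}(fx)$ is finite. Their terminal points $(x,y_k'')$ therefore enumerate
$\{x\}\times g_x^{-1}y'$. By \ref{A2}, at most $q$ of the lifts meet $\mathcal A$.
By \ref{A1}, we may take $\ell=L$ for these and $\ell=\gamma^{-1}$ for the others.
Thus $\frac1d\sum_k\rho(y_k,y_k'')^\alpha\le\theta\rho(y,y')^\alpha$.

Next let $\omega$ be a minimizing geodesic from $x$ to $x'$. The path
$t\mapsto(f\omega(t),y')$ has length at most $\Gamma\rho(x,x')$. Its lifts starting
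at the points $(x,y_k'')$ project to $\omega$, by uniqueness of lifts for $f$. Their
terminal points $(x',y_k')$ therefore enumerate $\{x'\}\times g_{x'}^{-1}y'$, and
$\rho((x,y_k''),(x',y_k'))\le L\Gamma\rho(x,x')$. The triangle inequality for
$\rho^\alpha$ finishes the proof.
\end{proof}

\subsection{The Potential and its Equilibrium State}

The potential $\varphi\in C^\alpha(X\times Y)$ satisfies
\begin{equation}\tag{P}\label{P}
\sup\varphi-\inf\varphi<\varepsilon_\varphi,\qquad
|e^\varphi|_\alpha<\varepsilon_\varphi e^{\inf\varphi}.
\end{equation}
Condition \eqref{P} in \cite{H23} includes the requirement that
$s+2s\varepsilon_\varphi D<1$, where $s=e^{\varepsilon_\varphi}\theta$. Since
$\theta\le s$, this implies
\begin{equation}\label{eq:tau}
\tau:=(e^{\varepsilon_\varphi}+\varepsilon_\varphi D)\,\theta<1,
\end{equation}
which is the only smallness condition our estimates use.

The pressure $P(\varphi)$ is the supremum of $h_m(F)+\ip{\varphi}{m}$ over
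$F$-invariant probability measures $m$, where $h_m(F)$ is the entropy. The
maximizers are the equilibrium states. As in \cite{H23}, it is part of the
hypotheses that $L-1$ and $\varepsilon_\varphi$ are small enough for the next
theorem to apply. It defines $\mu$ and $h$, and is not used until
Section~\ref{sec:conditional}.

\begin{theorem}[\cite{VV10,CV13}]\label{thm:CV}
The potential $\varphi$ has a unique equilibrium state $\mu$. It has the form
$\mu=h\nu$, where $\nu$ is a probability measure, $h$ is positive and continuous,
$\LL_\varphi^*\nu=e^{P(\varphi)}\nu$, and $\LL_\varphi h=e^{P(\varphi)}h$.
\end{theorem}

Finally, grouping the preimages of a point by their base coordinate gives
\begin{equation}\label{eq:split}
(\LL_\varphi^n\psi)_x=\sum_{\bar x\in f^{-n}x}\LL_{\bar x}^n\psi_{\bar x}
\qquad(\psi\in C(X\times Y)).
\end{equation}

\section{A Potential on the Base}\label{sec:potential}

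\subsection{Contraction in the Kantorovich Distance}

On the set $\MM(Y)$ of Borel probability measures on $Y$, let
\[W(\sigma,\sigma')=\sup\big\{|\ip{\psi}{\sigma}-\ip{\psi}{\sigma'}|
\colon|\psi|_\alpha\le1\big\}.\]
This is a metric, and $W\le D$. It is complete, because $\MM(Y)$ is
weak$^*$ compact and $W$ is weak$^*$ lower semicontinuous. Define
$T_x\colon\MM(Y)\to\MM(Y)$ by
\[T_x\sigma=\frac{\LL_x^*\sigma}{\ip{\LL_x\one}{\sigma}},
\qquad\text{that is,}\qquad
\ip{\psi}{T_x\sigma}=\frac{\ip{\LL_x\psi}{\sigma}}{\ip{\LL_x\one}{\sigma}}.\]

\begin{proposition}\label{prop:contract}
Let $K=(e^{\varepsilon_\varphi}+\varepsilon_\varphi D)(L\Gamma)^\alpha$. For all
$x,x'\in X$ and $\sigma,\sigma'\in\MM(Y)$,
\[W(T_x\sigma,T_{x'}\sigma')\le\tau\,W(\sigma,\sigma')+K\rho(x,x')^\alpha .\]
\end{proposition}

\begin{proof}
Let $\psi\in C^\alpha(Y)$ have $|\psi|_\alpha\le1$. Adding a constant to $\psi$
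does not change $\ip{\psi}{T_x\sigma}-\ip{\psi}{T_{x'}\sigma'}$, so we may assume
$\ip{\psi}{T_x\sigma}=0$. Then
\[\ip{\LL_x\psi}{\sigma}=0\qquad\text{and}\qquad\|\psi\|_\infty\le D,\]
the latter because $\inf\psi\le0\le\sup\psi$. It remains to bound
$|\ip{\psi}{T_{x'}\sigma'}|$.

Regard $\psi$ as a function on $X\times Y$ depending only on the second
coordinate. By~\eqref{P},
\[|e^\varphi\psi|_\alpha\le e^{\sup\varphi}+|e^\varphi|_\alpha D
\le e^{\inf\varphi}(e^{\varepsilon_\varphi}+\varepsilon_\varphi D).\]
Put $a=de^{\inf\varphi}$. We sum $e^\varphi\psi$ over the preimages paired by
Lemma~\ref{lem:pair}, once with equal base points and once with equal fiber
points. This gives
\[|\LL_x\psi|_\alpha\le a\tau,\qquad
\|\LL_{x'}\psi-\LL_x\psi\|_\infty\le aK\rho(x,x')^\alpha .\]
Since $\LL_{x'}\one\ge a$ and $\ip{\LL_x\psi}{\sigma}=0$, we conclude that
\begin{align*}
a\,|\ip{\psi}{T_{x'}\sigma'}|\le|\ip{\LL_{x'}\psi}{\sigma'}|
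&\le|\ip{\LL_x\psi}{\sigma'}-\ip{\LL_x\psi}{\sigma}|
+\|\LL_{x'}\psi-\LL_x\psi\|_\infty\\
&\le a\tau\,W(\sigma,\sigma')+aK\rho(x,x')^\alpha .\qedhere
\end{align*}
\end{proof}

\subsection{Fiber Measures}

By \eqref{eq:tau} there is $\beta\in(0,\alpha]$ with $\tau\Gamma^\beta<1$. Fix any
such $\beta$ and put
\[H=\frac{K\diam(X)^{\alpha-\beta}}{1-\tau\Gamma^\beta}.\]

\begin{theorem}\label{thm:fiber}
There is exactly one family $(\nu_x)_{x\in X}$ in $\MM(Y)$ such that
$\LL_x^*\nu_{fx}=\lambda_x\nu_x$ for all $x$, with some numbers $\lambda_x>0$. It
satisfies
\begin{equation}\label{eq:holder}
W(\nu_x,\nu_{x'})\le H\rho(x,x')^\beta\qquad(x,x'\in X).
\end{equation}
Moreover, for all $x\in X$, $n\ge0$, $\sigma\in\MM(Y)$ and $\psi\in C^\alpha(Y)$,
\begin{equation}\label{eq:rate}
\left|\frac{\ip{\LL_x^n\psi}{\sigma}}{\ip{\LL_x^n\one}{\sigma}}
-\ip{\psi}{\nu_x}\right|\le D\tau^n|\psi|_\alpha .
\end{equation}
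\end{theorem}

\begin{proof}
The set of all families $\eta=(\eta_x)_{x\in X}$ in $\MM(Y)$, with no regularity
in $x$ assumed, is complete in the metric $\sup_xW(\eta_x,\eta_x')$. Define
$(\TT\eta)_x=T_x\eta_{fx}$. The fixed points of $\TT$ are exactly the families
sought. Proposition~\ref{prop:contract} with $x'=x$ shows that $\TT$ contracts by
the factor $\tau$, so it has a unique fixed point $(\nu_x)$.

The families obeying the bound \eqref{eq:holder} form a closed set, which contains
the constant families. If $\eta$ belongs to it, then
Proposition~\ref{prop:contract} gives
\begin{align*}
W\big((\TT\eta)_x,(\TT\eta)_{x'}\big)
&\le\tau H\rho(fx,fx')^\beta+K\rho(x,x')^\alpha\\
&\le\big(\tau\Gamma^\beta H+K\diam(X)^{\alpha-\beta}\big)\rho(x,x')^\beta
=H\rho(x,x')^\beta .
\end{align*}
So this set is $\TT$-invariant, and it contains the fixed point.

Finally, let $\eta$ be the constant family $\sigma$. Then $(\TT^n\eta)_x$ is the
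probability measure proportional to $(\LL_x^n)^*\sigma$, and
$W((\TT^n\eta)_x,\nu_x)\le D\tau^n$. This is \eqref{eq:rate}.
\end{proof}

\subsection{Existence and Regularity of $\Phi$}

For $\psi\in C(X\times Y)$, put $I\psi(x)=\ip{\psi_x}{\nu_x}$. If
$\psi\in C^\alpha$, then \eqref{eq:holder} gives
\begin{equation}\label{eq:I}
|I\psi(x)-I\psi(x')|
\le|\psi|_\alpha\big(\rho(x,x')^\alpha+H\rho(x,x')^\beta\big).
\end{equation}
Since $\|I\psi\|_\infty\le\|\psi\|_\infty$ and $C^\alpha$ is dense, $I$ maps
$C(X\times Y)$ into $C(X)$. In particular, $x\mapsto\nu_x$ is weak$^*$ continuous.

Now observe that $\LL_xe^{-\varphi_x}=d\,\one$. Integrating against $\nu_{fx}$
gives $\lambda_x\,I(e^{-\varphi})(x)=d$. The same observation and \eqref{eq:rate}
give
\[\frac{\ip{\LL_{fx}^n\one}{\sigma}}{\ip{\LL_x^{n+1}\one}{\sigma}}
=\frac1d\,\frac{\ip{\LL_x^{n+1}e^{-\varphi_x}}{\sigma}}{\ip{\LL_x^{n+1}\one}{\sigma}}
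=\frac{I(e^{-\varphi})(x)}{d}+O(\tau^n),\]
uniformly in $x$ and $\sigma$. The function $I(e^{-\varphi})$ is at least
$e^{-\sup\varphi}$, and it is $\beta$-H\"older by \eqref{eq:I}. Hence the limit
\eqref{eq:Phi} exists for every $\sigma$ and equals
\[\Phi(x)=\log d-\log I(e^{-\varphi})(x)=\log\lambda_x ,\]
and $\Phi$ is $\beta$-H\"older. With Theorem~\ref{thm:fiber}, this proves parts
(3) and (4) of Theorem~\ref{thm:A}, and all of (1) except the equality of
pressures.

\section{Conditional Measures of the Equilibrium State}\label{sec:conditional}

The Ruelle operator on the base is
$\LL_\Phi\xi(x)=\sum_{\bar x\in f^{-1}x}e^{\Phi(\bar x)}\xi(\bar x)$. As $\Phi$ is
H\"older, we can apply the classical Ruelle--Perron--Frobenius theorem; see
\cite{W78} or \cite[\S12.1]{VO16}.

\begin{theorem}\label{thm:RPF}
Let $f$ be a uniformly expanding map of a compact connected manifold $X$, and let
$\Phi$ be H\"older. There is a unique probability measure $\hat\nu$ with
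$\LL_\Phi^*\hat\nu=e^{P(\Phi)}\hat\nu$, and a unique $\hat h\in C(X)$ with
$\LL_\Phi\hat h=e^{P(\Phi)}\hat h$ and $\ip{\hat h}{\hat\nu}=1$. The function
$\hat h$ is positive, and $\hat h\hat\nu$ is the only equilibrium state of $\Phi$.
\end{theorem}

Let $\nu$ be as in Theorem~\ref{thm:CV}, and put $m=\nu\circ\pi_X^{-1}$.

\begin{lemma}
For every $\psi\in C(X\times Y)$,
\begin{align}
I\LL_\varphi\psi&=\LL_\Phi I\psi,\label{eq:commute}\\
\ip{\psi}{\nu}&=\ip{I\psi}{m}.\label{eq:disint}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:split} and part (3) of Theorem~\ref{thm:A},
\[I\LL_\varphi\psi(x)=\sum_{\bar x\in f^{-1}x}\ip{\LL_{\bar x}\psi_{\bar x}}{\nu_x}
=\sum_{\bar x\in f^{-1}x}e^{\Phi(\bar x)}\ip{\psi_{\bar x}}{\nu_{\bar x}}
=\LL_\Phi I\psi(x).\]
By density, it suffices to prove \eqref{eq:disint} for $\psi\in C^\alpha$. Let
$u=\psi-(I\psi)\circ\pi_X$. Taking point masses for $\sigma$ in \eqref{eq:rate},
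we get $|\LL_x^nu_x|\le D\tau^n|\psi|_\alpha\,\LL_x^n\one$ pointwise, for every
$x$. Summing as in \eqref{eq:split} gives
\[|\LL_\varphi^nu|\le D\tau^n|\psi|_\alpha\,\LL_\varphi^n\one .\]
Integrate against $\nu$ and cancel $e^{nP(\varphi)}$. We obtain
$|\ip{u}{\nu}|\le D\tau^n|\psi|_\alpha$ for all $n$, so $\ip{u}{\nu}=0$. This is
\eqref{eq:disint}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $\xi\in C(X)$ and $\psi=\xi\circ\pi_X$, so that $I\psi=\xi$. By
\eqref{eq:commute} and \eqref{eq:disint},
\[\ip{\LL_\Phi\xi}{m}=\ip{I\LL_\varphi\psi}{m}=\ip{\LL_\varphi\psi}{\nu}
=e^{P(\varphi)}\ip{\xi}{m}.\]
The choice $\xi=\hat h>0$ gives $P(\Phi)=P(\varphi)$, which completes (1).
Uniqueness of $\hat\nu$ then gives $m=\hat\nu$.

Next, \eqref{eq:commute} gives $\LL_\Phi(Ih)=e^{P(\Phi)}Ih$, and \eqref{eq:disint}
gives $\ip{Ih}{\hat\nu}=\ip{h}{\nu}=1$. Hence $Ih=\hat h$, which says that every
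$\mu_x$ has mass one. For any $\psi\in C(X\times Y)$, we now have
\[\ip{\psi}{\mu}=\ip{\psi h}{\nu}=\ip{I(\psi h)}{\hat\nu}
=\int_X\ip{\psi_x}{\mu_x}\,\hat h(x)\,d\hat\nu(x).\]
Functions of $x$ alone show that $\hat\mu=\hat h\hat\nu$, so (2) follows from
Theorem~\ref{thm:RPF}. The last display then reads
$\mu=\int_X\mu_x\,d\hat\mu(x)$, which proves (5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B75} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov
Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CV13} A.~Castro and P.~Varandas, Equilibrium states for non-uniformly
expanding maps: decay of correlations and strong stability, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 225--249.

\bibitem{CH25} V.~Climenhaga and G.~Hemenway, A nonstationary
Ruelle--Perron--Frobenius theorem, arXiv:2509.25467.

\bibitem{DG99} M.~Denker and M.~Gordin, Gibbs measures for fibred systems,
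\emph{Adv. Math.} 148 (1999), 161--192.

\bibitem{H23} G.~Hemenway, Equilibrium states for non-uniformly expanding skew
products, \emph{Ergodic Theory Dynam. Systems}, published online December 2023;
arXiv:2304.02529.

\bibitem{HPS77} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant Manifolds},
Lecture Notes in Math. 583, Springer, 1977.

\bibitem{K19} B.~Kloeckner, Effective high-temperature estimates for intermittent
maps, \emph{Ergodic Theory Dynam. Systems} 39 (2019); arXiv:1704.00586.

\bibitem{KLS15} B.~Kloeckner, A.~Lopes and M.~Stadlbauer, Contraction in the
Wasserstein metric for some Markov chains, and applications to the dynamics of
expanding maps, \emph{Nonlinearity} 28 (2015); arXiv:1412.0848.

\bibitem{P18} M.~Piraino, Projections of Gibbs states for H\"older potentials,
\emph{J. Stat. Phys.} 170 (2018).

\bibitem{PK11} M.~Pollicott and T.~Kempton, Factors of Gibbs measures for full
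shifts, in \emph{Entropy of Hidden Markov Processes and Connections to Dynamical
Systems}, Cambridge Univ. Press, 2011.

\bibitem{SSV21} M.~Stadlbauer, S.~Suzuki and P.~Varandas, Thermodynamic formalism
for random non-uniformly expanding maps, \emph{Comm. Math. Phys.} 385 (2021);
arXiv:2006.03749.

\bibitem{SVZ23} M.~Stadlbauer, P.~Varandas and X.~Zhang, Quenched and annealed
equilibrium states for random Ruelle expanding maps and applications,
\emph{Ergodic Theory Dynam. Systems} 43 (2023); arXiv:2004.04763.

\bibitem{VV10} P.~Varandas and M.~Viana, Existence, uniqueness and stability of
equilibrium states for non-uniformly expanding maps, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 555--593.

\bibitem{VO16} M.~Viana and K.~Oliveira, \emph{Foundations of Ergodic Theory},
Cambridge Univ. Press, 2016.

\bibitem{W78} P.~Walters, Invariant measures and equilibrium states for some
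mappings which expand distances, \emph{Trans. Amer. Math. Soc.} 236 (1978),
121--153.

\end{thebibliography}

\end{document}
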